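\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rdet}{\operatorname{rdet}_\infty}
\newcommand{\rdetu}{\overline{\operatorname{rdet}}_\infty}
\newcommand{\rdetl}{\underline{\operatorname{rdet}}_\infty}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\NNN}{\mathbb N}
\newcommand{\ZZZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}

\begin{document}

\title[Recurrence determinism and approximate periodicity]
{Recurrence determinism, approximate periodicity and Li-Yorke chaos: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\v Spitalsk\'y showed that recurrence determinism characterizes strongly non-chaotic,
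Li-Yorke non-chaotic and Li-Yorke chaotic interval maps. We give a short proof of his
theorem which uses neither solenoidal sets nor correlation entropy. It rests on an
elementary dichotomy: a trajectory of an interval map is either approximately periodic,
or its recurrence plot at a small threshold has no infinite diagonal line other than
the main one. The argument also extends his classification of individual trajectories
from zero entropy maps to all continuous interval maps.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

The recurrence plot of a trajectory \cite{EKR} marks the pairs of times at which two
states are within a threshold $\eps$ of each other. Recurrence quantification analysis
\cite{ZW} attaches numerical characteristics to this picture. We are concerned with
the recurrence determinism $\rdet(x,\eps)$. It is the asymptotic proportion, among all
$\eps$-recurrences of the trajectory of $x$, of those which persist forever; see
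Section~\ref{S:determinism}.

Majerov\'a \cite{Maj} studied this quantity for a family of maps of type $2^\infty$,
and Mihokov\'a \cite{Mih} investigated its finite horizon versions for interval maps.
\v Spitalsk\'y \cite[Theorem~1]{Spi} found that it detects Li-Yorke chaos on the
interval $I=[0,1]$. Our aim is to give a simpler proof of his result, which reads as
follows.

\begin{theorem}[\v Spitalsk\'y]\label{T:main}
A continuous map $f:I\to I$ is
\begin{enumerate}
\item strongly non-chaotic if and only if each $x\in I$ has $\rdet(x,\eps)=1$ for all
  sufficiently small $\eps>0$;
\item Li-Yorke non-chaotic if and only if each $x\in I$ has $\rdetl(x,\eps)>0$ for all
  sufficiently small $\eps>0$;
\item Li-Yorke chaotic if and only if, for some Cantor set $C\subseteq I$, each
  $x\in C$ has $\rdet(x,\eps)=0$ for all sufficiently small $\eps>0$.
\end{enumerate}
\end{theorem}

The proof in \cite{Spi}, the only one we know of, depends on the entropy of $f$.
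For zero entropy it uses the structure of solenoidal sets \cite{Blo} and Sm\'{\i}tal's
theorem on non-separable points \cite{Smi}. It codes the periodic intervals by an adding
machine and estimates correlation sums from their mutual positions. For positive entropy
it invokes a theorem on local correlation entropy \cite{Spi2}. We avoid these tools
by asking instead whether a trajectory is approximately periodic, in the sense of
Section~\ref{SS:ap}. This leads to a classification valid for every interval map.

\begin{theorem}\label{T:points}
Let $f:I\to I$ be continuous and $x\in I$. Then
\begin{enumerate}
\item $\omega_f(x)$ is finite if and only if $\rdet(x,\eps)=1$ for all sufficiently
  small $\eps>0$;
\item $\omega_f(x)$ is infinite and $x$ is approximately periodic if and only if
  $\rdetl(x,\eps)>0$ for all $\eps>0$ and $\rdetu(x,\eps)<1$ for some arbitrarily
  small $\eps>0$;
\item $x$ is not approximately periodic if and only if $\rdet(x,\eps)=0$ for all
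  sufficiently small $\eps>0$.
\end{enumerate}
\end{theorem}

Two observations carry the proof. First, if iterates of $f$ come arbitrarily close to the
identity on $\omega_f(x)$, then this set has dense complement, and the trajectory under a
suitable iterate cannot jump over its gaps. Second, an iterate cannot move all points of
$\omega_f(x)$ by the same distance without creating a periodic orbit there.

To pass to Theorem~\ref{T:main} we note that a scrambled set contains at most one
approximately periodic point. The Cantor set then comes from the perfect set theorem,
whatever the entropy. Conversely, a trajectory which is not approximately periodic
forces chaos. This is due to Jankov\'a and Sm\'{\i}tal \cite{JS,Smi} (see also
\cite{FSS}), but we include a direct proof, so that no part of the work is delegated to
the theory of solenoidal sets. Beyond basic properties of $\omega$-limit sets, the proof
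of Theorem~\ref{T:main} quotes only the two textbook facts stated in
Section~\ref{SS:systems}.

The last result is not needed for Theorem~\ref{T:main}. For zero entropy maps it was
obtained in \cite{Spi} with the constant $4/5$. The examples in \cite{Maj} show that the
constant cannot be smaller than $8/15$.

\begin{theorem}\label{T:bound}
Let $f:I\to I$ be continuous. If $x$ is approximately periodic and $\omega_f(x)$ is
infinite, then
$$
  \liminf_{\eps\to0}\rdetu(x,\eps)\le\frac23 .
$$
\end{theorem}

Together, Theorems~\ref{T:points} and \ref{T:bound} contain \cite[Theorem~2]{Spi}; see
Remark~\ref{R:nonsep}. Sections~\ref{S:prelim} and \ref{S:determinism} provide the
definitions and two lemmas. We prove Theorems~\ref{T:main} and \ref{T:points} in
Section~\ref{S:proofs}, and Theorem~\ref{T:bound} in Section~\ref{S:bound}.

\section{Preliminaries}\label{S:prelim}

Throughout, $f:I\to I$ is continuous, $\NNN=\{1,2,\dots\}$ and $\NNN_0=\NNN\cup\{0\}$.
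The trajectory of $x\in I$ is written $x_i=f^i(x)$, and likewise $y_i=f^i(y)$.

\subsection{Dynamical systems}\label{SS:systems}

The set $\omega_f(x)$ of limit points of $(x_i)$ is nonempty and compact, $f$ maps it onto
itself, and $\dist(x_i,\omega_f(x))\to0$. If it is finite, then $\abs{x_i-y_i}\to0$
for some periodic point $y$. The map $f$ is \emph{strongly non-chaotic} if all its
$\omega$-limit sets are finite. A set is \emph{scrambled} if any two distinct points $x,y$
of it satisfy
$$
  \liminf_{i\to\infty}\abs{x_i-y_i}=0<\limsup_{i\to\infty}\abs{x_i-y_i},
$$
and $f$ is \emph{Li-Yorke chaotic} if it has an uncountable scrambled set.
We use each of the following facts once.
\begin{enumerate}
\item[(A)] If an infinite $\omega$-limit set of $f$ contains a periodic point, then $f$
  has positive topological entropy (Sharkovsky; see \cite[Proposition~5.23]{Rue}), and
  therefore is Li-Yorke chaotic \cite{JS}.
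\item[(B)] Every uncountable $G_\delta$ subset of $I$ contains a Cantor set
  \cite[Theorem~3.11 and Corollary~6.5]{Kec}.
\end{enumerate}

\subsection{Approximately periodic points}\label{SS:ap}

We call $x$ \emph{approximately periodic} if for every $\delta>0$ there are $p,N\in\NNN$
such that
\begin{equation}\label{EQ:ap}
  \abs{x_i-x_j}\le\delta
  \qquad\text{whenever } i,j\ge N \text{ and } i\equiv j \pmod p .
\end{equation}
This is the approximability by cycles of \cite{JS,Smi}, with a periodic sequence in place
of the cycle. Points with finite $\omega$-limit sets are approximately periodic.
The first lemma is well known; compare \cite[Chapter~VI]{BC}.

\begin{lemma}\label{L:proximal}
Let $x$ be approximately periodic.
\begin{enumerate}
\item If $y$ is approximately periodic and $\liminf_i\abs{x_i-y_i}=0$, then
  $\abs{x_i-y_i}\to0$.
\item If $\omega_f(x)$ is infinite, then it contains no periodic point.
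\end{enumerate}
\end{lemma}
\begin{proof}
(1) Given $\delta>0$, take $p,N$ such that \eqref{EQ:ap} holds for both points. By uniform
continuity there is $n\ge N$ with $\abs{x_i-y_i}\le\delta$ for $n\le i<n+p$. Hence
$\abs{x_j-y_j}\le3\delta$ for all $j\ge N$.

(2) A point of period $q$ in $\omega_f(x)$ is a limit of points $x_i$ with all $i$ in one
residue class modulo $q$. So $\liminf_i\abs{x_i-y_i}=0$ for some $y$ on its orbit, and by
(1) this orbit is all of $\omega_f(x)$.
\end{proof}

For $h\in\ZZZ$ put
$$
  D_x(h)=D_x(-h)=\limsup_{i\to\infty}\abs{x_{i+h}-x_i}.
$$
For $h\ge1$, the limit points of the sequence $(\abs{x_{i+h}-x_i})_i$ are exactly the
numbers $\abs{f^h(y)-y}$ with $y\in\omega_f(x)$. Thus $D_x(h)$ is the largest of them.

The next lemma is the key one. Its last step adapts the familiar argument that a transitive,
uniformly rigid system on a totally disconnected space is an odometer; see
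\cite[Theorem~2.20]{BKOR}.

\begin{lemma}\label{L:key}
A point $x$ is approximately periodic if and only if $\inf_{h\ge1}D_x(h)=0$. In that case
$\omega_f(x)$ has empty interior.
\end{lemma}
\begin{proof}
Condition \eqref{EQ:ap} gives $D_x(p)\le\delta$. Conversely, assume that the infimum is
zero and write $\omega=\omega_f(x)$. If $y,z\in\omega$ and $f(y)=f(z)$, then
$\abs{y-z}\le2D_x(h)$ for all $h\ge1$. So $f$ is injective on $\omega$.

Suppose that a component $J$ of $\omega$ is a non-degenerate interval. It contains
$x_i$ and $x_{i+h}$ for some $i$ and $h\ge1$, so $f^h(J)\subseteq J$. Being injective,
$f^h$ is monotone on $J$, and $f^{2h}$ is increasing there. Hence the sequence
$(x_{i+2hk})_k$ is monotone and $\omega$ is finite, a contradiction. Thus $\omega$ has
empty interior.

Given $\delta>0$, we can now choose a nonempty finite set $F\subseteq I\setminus\omega$
which cuts $I$ into intervals of length at most $\delta$. Take $p\ge1$ with
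$D_x(p)<\dist(F,\omega)$. For all large $i$ we have $\abs{x_{i+p}-x_i}<\dist(x_i,F)$, so
$x_i$ and $x_{i+p}$ lie in the same component of $I\setminus F$. This yields \eqref{EQ:ap}.
\end{proof}

\section{Correlation sum and recurrence determinism}\label{S:determinism}

Let $\varrho_1(y,z)=\abs{y-z}$ and $\varrho_\infty(y,z)=\sup_{k\ge0}\abs{y_k-z_k}$.
For $m\in\{1,\infty\}$, $x\in I$, $\eps>0$ and $n\in\NNN$, the set of recurrences and the
\emph{correlation sum} are
\begin{align*}
  R_m(x,\eps)&=\{(i,j)\in\NNN_0^2:\ \varrho_m(x_i,x_j)\le\eps\},\\
  C_m(x,n,\eps)&=n^{-2}\,\#\bigl(R_m(x,\eps)\cap[0,n)^2\bigr).
\end{align*}
The \emph{recurrence determinism} is
$$
  \rdet(x,n,\eps)=\frac{C_\infty(x,n,\eps)}{C_1(x,n,\eps)} .
$$
Its lower and upper limits as $n\to\infty$ are $\rdetl(x,\eps)$ and $\rdetu(x,\eps)$.
When they agree we write $\rdet(x,\eps)$.

Clearly $R_\infty(x,\eps)\subseteq R_1(x,\eps)$, and
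\begin{equation}\label{EQ:rhoD}
  \varrho_\infty(x_i,x_j)\ge D_x(j-i)\qquad\text{for all } i,j\ge0 .
\end{equation}
As in \cite[Lemma~8]{Spi2}, split $I$ into $k=\lceil1/\eps\rceil$ intervals of length at
most $\eps$. If they contain $n_1,\dots,n_k$ of the first $n$ terms of the trajectory, then
\begin{equation}\label{EQ:C1}
  1\ \ge\ C_1(x,n,\eps)\ \ge\ \frac{n_1^2+\dots+n_k^2}{n^2}\ \ge\ \frac1{\lceil1/\eps\rceil}.
\end{equation}

\section{Proofs of Theorems~\ref{T:main} and \ref{T:points}}\label{S:proofs}

\subsection{Finite $\omega$-limit sets}

This case is handled as in \cite{Maj,Spi}.

\begin{proposition}\label{P:finite}
If $\omega_f(x)$ is finite, then $\rdet(x,\eps)=1$ for all sufficiently small $\eps>0$.
\end{proposition}
\begin{proof}
The trajectory is asymptotic to a periodic orbit, say with $p$ points. Let $\eps$ be smaller
than the distance between any two of them. For large $i$ and $j$ we have
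$\abs{x_i-x_j}\le\eps$ if and only if $i\equiv j\pmod p$. So $R_1(x,\eps)$ and
$R_\infty(x,\eps)$ agree outside finitely many rows and columns, and \eqref{EQ:C1} gives
the claim.
\end{proof}

\subsection{Approximately periodic points}

\begin{proposition}\label{P:ap}
Let $x$ be approximately periodic. Then $\rdetl(x,\eps)>0$ for all $\eps>0$.
If $\omega_f(x)$ is infinite, then $\rdetu(x,\eps)<1$ for some arbitrarily small $\eps>0$.
\end{proposition}
\begin{proof}
For $\delta=\eps$, all pairs $(i,j)$ in \eqref{EQ:ap} belong to $R_\infty(x,\eps)$. They
have density $1/p$, so $\rdetl(x,\eps)\ge1/p$.

Let $\omega_f(x)$ be infinite, and choose $h\ge1$ with $D_x(h)$ as small as we like.
The function $\abs{f^h(y)-y}$ is not constant on $\omega_f(x)$. Indeed, if it were equal to
$d$, the $f^h$-orbit of any $y\in\omega_f(x)$ would lie in the finite set $I\cap(y+d\ZZZ)$.
It would then contain a periodic point, contrary to Lemma~\ref{L:proximal}(2).
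So we can choose $\eps,\delta>0$ with
$$
  \liminf_{i\to\infty}\abs{x_{i+h}-x_i}<\eps-2\delta
  \qquad\text{and}\qquad
  \eps+2\delta<D_x(h).
$$
Take $p,N$ as in \eqref{EQ:ap}, and $a,b\ge N$ with $\abs{x_{a+h}-x_a}<\eps-2\delta$ and
$\abs{x_{b+h}-x_b}>\eps+2\delta$. Let $i,j\ge N$ satisfy $i\equiv a$ and $j\equiv a+h$
modulo $p$. Then $\abs{x_i-x_j}<\eps$, whereas $\abs{x_{i+k}-x_{j+k}}>\eps$ for $k\ge0$ with
$k\equiv b-a\pmod p$. These pairs $(i,j)$ have density $p^{-2}$ and lie in
$R_1(x,\eps)\setminus R_\infty(x,\eps)$. Hence $\rdetu(x,\eps)\le1-p^{-2}$.
\end{proof}

\subsection{Points which are not approximately periodic}

For $k\in\NNN$ let
$$
  Z_k=\{x\in I:\ \varrho_\infty(x_i,x_j)>1/k \text{ for all } i\ne j\}.
$$
For each pair $i\ne j$ the condition on $x$ is open, so $Z_k$ is a $G_\delta$ set.

\begin{proposition}\label{P:zero}
Every point which is not approximately periodic belongs to some $Z_k$. If $x\in Z_k$ and
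$0<\eps\le1/k$, then $\rdet(x,\eps)=0$.
\end{proposition}
\begin{proof}
The first claim follows from Lemma~\ref{L:key} and \eqref{EQ:rhoD}. In the second,
$R_\infty(x,\eps)$ is the main diagonal. So $C_\infty(x,n,\eps)=1/n$, and \eqref{EQ:C1}
applies.
\end{proof}

The next statement belongs to Jankov\'a and Sm\'{\i}tal \cite{JS,Smi}, and a reader who knows
it may go on to Section~\ref{SS:end}. The proof below combines standard devices of interval
dynamics \cite{BC,Rue}: unions of iterates of an interval, and covering relations.

\begin{proposition}\label{P:chaos}
If some $x\in I$ is not approximately periodic, then $f$ is Li-Yorke chaotic.
\end{proposition}
\begin{proof}
The set $\omega=\omega_f(x)$ is infinite, so by (A) we may assume that it contains no
periodic point. For some $\delta>0$ and every $k$ there are $i_k,j_k\ge k$ with
$i_k\equiv j_k\pmod{k!}$ and $\abs{x_{i_k}-x_{j_k}}>\delta$. Passing to a diagonal
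subsequence, we arrange that $x_{i_k}\to y$ and $x_{j_k}\to z\ne y$, and that for each
$p\in\NNN$ there is $r_p\in\NNN_0$ with
\begin{equation}\label{EQ:phase}
  i_k\equiv j_k\equiv r_p\pmod p\qquad\text{for all large } k.
\end{equation}
The set $\Lambda_p=\omega_{f^p}(x_{r_p})\subseteq\omega$ contains $y$ and $z$.
Let $A_k$ and $B_k$ be the smallest closed intervals containing $\{x_{i_m}:m\ge k\}$ and
$\{x_{j_m}:m\ge k\}$, respectively. They decrease to $\{y\}$ and $\{z\}$.

\smallskip
\emph{Step 1. If an interval $W$ satisfies $f^p(W)\subseteq W$ and contains some $x_i$ with
$i\equiv r_p\pmod p$, then $A_k\cup B_k\subseteq W$ for all large $k$.}

The interval $W$ contains $x_{i+lp}$ for all $l\ge0$. So it contains $x_{i_k}$ and $x_{j_k}$
for large $k$, and the set $E=\Lambda_p\setminus W$ consists of endpoints of $W$. From
$f^p(\Lambda_p)=\Lambda_p$ and $f^p(W)\subseteq W$ we get $E\subseteq f^p(E)$. Thus $f^p$
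permutes the finite set $E\subseteq\omega$, which must then be empty. Hence $y,z\in W$, and
the claim follows.

\smallskip
\emph{Step 2. If $U$ is $A_k$ or $B_k$, there are $p$ and $k'$ such that
$f^{lp}(U)\supseteq A_{k'}\cup B_{k'}$ for all large $l$.}

Say $U=A_k$. Pick $x_i,x_{i+h}\in U$ with $h\ge1$ and put $g=f^h$. Consecutive intervals
$g^n(U)$ meet, so their union is an interval. It contains the $g$-trajectory of $x_i$,
which is not monotone because $\omega$ has no periodic point. Hence $g(t)-t$ changes sign on
this union, and some fixed point $u$ of $g$ lies in $g^n(U)$ for all large $n$.

The points $g^n(y)\in\Lambda_h$ are pairwise distinct. So we can fix $n$ such that
$u\in g^n(U)$ and $g^n(y)$ is none of $u$, $\min\Lambda_h$, $\max\Lambda_h$. Assume
$g^n(y)>u$, the other case being symmetric. Choose $m\ge k$ so large that
$i_m\equiv r_h\pmod h$ and $g^n(A_m)\subseteq(u,\max\Lambda_h)$, and put
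$$
  M=[u,\max g^n(A_m)]\subseteq g^n(U).
$$
The $g$-trajectory of $g^n(x_{i_m})\in M$ accumulates at $\max\Lambda_h>\max M$. Since $u$
is fixed, $g^s(M)\supseteq M$ for some $s\ge1$. Put $p=sh$ and $M_l=g^{ls-n}(M)$ for
$l\ge n$. Then
$$
  M_l\subseteq M_{l+1}=f^p(M_l)
  \qquad\text{and}\qquad
  f^{lp}(A_m)\subseteq M_l\subseteq f^{lp}(U).
$$
By \eqref{EQ:phase}, Step~1 applies to $W=\bigcup_lM_l$, so
$A_{k'}\cup B_{k'}\subseteq W$ for some $k'$. For large $l$ the interval $M_l$ contains the
endpoints of $A_{k'}$ and $B_{k'}$, which proves the claim.

\smallskip
\emph{Step 3. Construction of a scrambled set.}

Taking large common multiples in Step~2, we find $k_1<k_2<\dots$ and $t_n\ge1$ with
$$
  f^{t_n}(A_{k_n})\cap f^{t_n}(B_{k_n})\supseteq A_{k_{n+1}}\cup B_{k_{n+1}} .
$$
By compactness, for each $\alpha\in\{0,1\}^\NNN$ there is a point $v_\alpha$ which at time
$t_1+\dots+t_{n-1}$ lies in $A_{k_n}$ if $\alpha_n=0$ and in $B_{k_n}$ if $\alpha_n=1$, for
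every $n$. Any two distinct sequences of the form
$\alpha=(0,a_1,0,a_1,a_2,0,a_1,a_2,a_3,\dots)$ agree infinitely often and differ infinitely
often. The corresponding points $v_\alpha$ therefore form an uncountable scrambled set.
\end{proof}

\subsection{Proofs of the theorems}\label{SS:end}

\begin{proof}[Proof of Theorem~\ref{T:points}]
Propositions~\ref{P:finite}, \ref{P:ap} and \ref{P:zero} give the three implications from
left to right. The conditions on the left cover all points and those on the right are
pairwise incompatible, so the converses hold too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Part (1) is Theorem~\ref{T:points}(1) applied to every $x$.

If $f$ is not Li-Yorke chaotic, then every point is approximately periodic by
Proposition~\ref{P:chaos}. Proposition~\ref{P:ap} gives $\rdetl(x,\eps)>0$ for all $x$ and
all $\eps>0$.

If $f$ is Li-Yorke chaotic, take an uncountable scrambled set. By
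Lemma~\ref{L:proximal}(1), at most one of its points is approximately periodic. By
Proposition~\ref{P:zero}, some $Z_k$ is then uncountable. By (B) it contains a Cantor set
$C$, and $\rdet(x,\eps)=0$ for all $x\in C$ and $\eps\le1/k$.

The last two conclusions exclude each other, which proves (2) and (3).
\end{proof}

\section{Proof of Theorem~\ref{T:bound}}\label{S:bound}

The idea is the well-known fact that every cycle of length four in an interval graph has a
chord.

\begin{proof}[Proof of Theorem~\ref{T:bound}]
By Lemmas~\ref{L:proximal} and \ref{L:key}, the set $\omega=\omega_f(x)$ has no periodic
points and no interior points. Given $\eps_0>0$, choose $p\ge1$ with $D_x(p)<\eps_0$, a point
$y\in\omega$, and a point $c\notin\omega$ between $y$ and $f^p(y)$. Let $H$ be the group of
all $h\in\ZZZ$ such that $x_i$ and $x_{i+h}$ lie on the same side of $c$ for all large $i$.
Then $p\notin H$, and $D_x(h)\ge\dist(c,\omega)$ for $h\notin H$. Hence
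$$
  \eta=\inf_{h\notin H}D_x(h)\in(0,\eps_0).
$$

Fix $K\in\NNN$. Choose $\gamma\in(0,\eta/2)$ such that $\abs{f^s(u)-u}>2\gamma$ for all
$u\in\omega$ and $1\le s\le K$, and put $\eps=\eta-\gamma$, $\eps'=\eta+\gamma$. From some
time on, any two visits of the trajectory to an interval of length $2\gamma$ are more than
$K$ steps apart. For a given $i$, the condition $\eps<\abs{x_i-x_j}\le\eps'$ confines $x_j$
to two such intervals. So, as $n\to\infty$,
\begin{equation}\label{EQ:cont}
  C_1(x,n,\eps')\le C_1(x,n,\eps)+2/K+o(1).
\end{equation}

Now take a positive $h\notin H$ with $D_x(h)<\eps'$. If $(i,j)\in R_\infty(x,\eps)$ and $i,j$
are large, then all four steps of the closed path $x_i,x_j,x_{j+h},x_{i+h},x_i$ have length
at most $\eps'$. The two neighbors of a leftmost vertex are within $\eps'$ of each other.
Thus $(i,j+h)$ or $(i+h,j)$ belongs to $R_1(x,\eps')$. By \eqref{EQ:rhoD}, the two coordinates
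of any pair in $R_\infty(x,\eps)$ differ by an element of $H$. Since $h\notin H$, the new
pair is not in $R_\infty(x,\eps)$. Each new pair arises from at most two pairs $(i,j)$, so
\begin{equation}\label{EQ:jump}
  C_1(x,n,\eps')\ge\tfrac32\,C_\infty(x,n,\eps)-o(1).
\end{equation}
Combining \eqref{EQ:cont}, \eqref{EQ:jump} and \eqref{EQ:C1}, we obtain
$$
  \rdetu(x,\eps)\le\frac23\Bigl(1+\frac{2\lceil2/\eta\rceil}{K}\Bigr).
$$
Here $\eps<\eps_0$, and $\eta$ does not depend on $K$. As $K$ and $\eps_0$ are arbitrary,
the theorem follows.
\end{proof}

\begin{remark}\label{R:nonsep}
Let $f$ have zero entropy and let $\omega_f(x)$ be infinite. The classification in
\cite[Theorem~2]{Spi} is phrased in terms of \emph{non-separable} points, that is, distinct
points which do not lie in disjoint periodic intervals. To compare it with ours, recall the
following from \cite[Proposition~5.24 and Lemma~5.26]{Rue}. There are nested sets
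$Q_t\supseteq\omega_f(x)$, each a union of $2^t$ disjoint closed intervals permuted cyclically
by $f$. Distinct points of $\omega_f(x)$ are non-separable exactly when they share a
component of $Q_t$ for every $t$.

The trajectory of $x$ enters every $Q_t$. If $x$ is not approximately periodic, the points
$y,z$ chosen in the proof of Proposition~\ref{P:chaos} are therefore non-separable, by
\eqref{EQ:phase}. Conversely, let $y,z\in\omega_f(x)$ be non-separable. The intervals with
endpoints $y_h,z_h$ ($h\ge0$) are pairwise disjoint, so $\abs{y_h-z_h}\to0$. From
$\abs{y-z}\le2D_x(h)+\abs{y_h-z_h}$ we get $\liminf_{h\to\infty}D_x(h)>0$, and $x$ is not
approximately periodic. Hence Theorems~\ref{T:points} and \ref{T:bound} give
\cite[Theorem~2]{Spi} in full.
\end{remark}

\end{document}
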